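\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Robin problems and domain decompositions for parabolic equations on general space-time partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bodies that merge, split, or gain and lose material give rise to parabolic equations on domains that are not the image of a fixed domain under any flow. The same is true of the subdomains obtained by partitioning an unstructured space-time mesh. Convergence proofs for non-overlapping domain decompositions that rely on a reference cylinder do not reach such geometries. In this study, we prove that Robin and mixed Dirichlet--Robin problems for strongly monotone parabolic systems are well posed on every Lipschitz domain in space-time, and on a larger class that contains all polyhedral sets. The speed of the boundary and its changes of topology are unrestricted. The solution is characterized by the weak formulation together with a local energy inequality. It follows that the Robin--Robin method is well defined on partitions into such sets, cross points included. For all data of finite energy, we prove that the method converges in the mean and that an anchored variant converges iterate by iterate. On polyhedral partitions this carries over to space-time finite elements, with no coupling between the mesh size and the number of iterations. The analysis is based on the observation that the energy defect of a weak solution has a local sign which depends only on the geometry.
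\end{abstract}

\noindent\textbf{Keywords.} Evolving domains, topological changes, Robin problems, transmission problems, non-overlapping domain decompositions, Robin--Robin method, space-time finite elements.

\noindent\textbf{Mathematics Subject Classification.} 35K20, 35R37, 65M55.

\section{Introduction}

In welding and metal deposition, heat is conducted through a body whose shape is changed by the process. Separate beads merge, gaps close, and the speed of the boundary blows up when two fronts touch. Such a body is best described by the open set $Q\subset\R^{1+n}$ that it sweeps out in space-time. Write $z=(t,x)$, let $\nu=(\nu_t,\nu_x)$ be the outward unit normal of $Q$, and split $\partial Q$ into a Dirichlet part $\Sigma_D$ and a Robin part $\Sigma$. A model for the temperature, or more generally for an $\R^m$-valued unknown $u$, is
\begin{equation}\label{eq:strong}
\left\{\begin{aligned}
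\partial_tu-\nabla\cdot\alpha(z,u,\nabla u)+\beta(z,u,\nabla u)&=0&&\text{in }Q,\\
u&=0&&\text{on }\Sigma_D,\\
su+q(u)&=\sqrt{2s}\,g&&\text{on }\Sigma.
\end{aligned}\right.
\end{equation}
Here, $\nabla$ is the spatial gradient, the source terms are included in $\alpha$ and $\beta$, and
\[
q(u)=\alpha(z,u,\nabla u)\nu_x-\tfrac12\nu_tu .
\]
The weight $s$ is positive and equals $1/2$ where $\nu_x=0$. The Robin condition therefore reduces to the initial condition $u=g$ where $\nu_t=-1$. Where $\nu_t=1$ it is void and we set $g=0$. The choice $s=\kappa|\nu_x|+|\nu_t|/2$ describes Newtonian cooling of a body in which removed material carries its heat away and added material brings a prescribed amount of heat.

To solve~\eqref{eq:strong} in parallel, one splits $Q$ into disjoint subdomains $Q_1,\dots,Q_N$. These may follow a tool through the material, they may be time slabs, or they may be produced by a graph partitioner from an unstructured space-time mesh~\cite{SY19}. With $\Gamma_{ij}=\partial Q_i\cap\partial Q_j\cap Q$ and with $q_i$ defined by the normal of $Q_i$, the transmission problem reads
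\begin{equation}\label{eq:trans}
\left\{\begin{aligned}
&u_i\text{ satisfies~\eqref{eq:strong} in }Q_i\text{ and on }\partial Q_i\cap\partial Q,\\
&u_i=u_j\quad\text{and}\quad q_i(u_i)+q_j(u_j)=0\quad\text{on }\Gamma_{ij},\ i\ne j.
\end{aligned}\right.
\end{equation}
The Robin--Robin method of P.-L.~Lions~\cite{PLL90} solves the subproblems with the lagged conditions
\begin{equation}\label{eq:robin}
su_i^{k+1}+q_i(u_i^{k+1})=su_j^k-q_j(u_j^k)\quad\text{on }\Gamma_{ij},\qquad k=0,1,\dots
\end{equation}
On an interface contained in a time slice, this just passes the final value of the earlier subdomain to the later one.

Convergence of such methods on space-time cylinders has been studied in, e.g.,~\cite{EH22,EH23,GH07,GLR23}. The starting point for the present work is the paper of Alphonse, Djurdjevac, Engstr\"om, and Hansen~\cite{ADEH}. They consider a linear equation on two Lipschitz subdomains carried by a $C^1$ flow. By pulling the problem back to a cylinder, in the manner of~\cite{AES15}, and working with half a time derivative, they show that the transmission problem is equivalent to the original one. They also show that the Robin--Robin method converges if the exact solution has a square integrable normal derivative on the interface. No reference cylinder exists when a subdomain changes its topology.

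Without a reference cylinder, even the well posedness of the subproblems is in question. The theory of weak solutions on non-cylindrical domains goes back to J.-L.~Lions~\cite{JLL57} and is mostly concerned with Dirichlet conditions; see, e.g.,~\cite{BHL97,GS96,SSSS25}. For Lipschitz domains in space-time, existence is proved in~\cite{CNO17}, and uniqueness under stronger assumptions. Existence on very general domains is proved in~\cite{BDSS18}, with uniqueness if the domain is nondecreasing or moves at bounded speed. Olshanskii and Reusken~\cite{OR26} recently treated the heat equation through topological transitions of smooth level sets, by a geometric analysis near the singular point. The results on flux conditions that we know of, such as~\cite{BCS04,HL96}, concern boundaries that are graphs in a spatial direction. We are not aware of a well posedness result for Robin conditions on general Lipschitz domains in space-time. The obstacle is that the boundary is characteristic where $\nu_x=0$. When the characteristic type of a boundary varies, weak solutions need not be limits of smooth functions, cf.~\cite{Fri58,Rau94}, and the usual energy identity is then unavailable.

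The aims of this paper are to
\begin{enumerate}
\item prove that~\eqref{eq:strong} is well posed on a class of sets that includes all Lipschitz domains in space-time (Theorem~\ref{thm:wp});
\item prove that~\eqref{eq:strong} is equivalent to the closure of~\eqref{eq:trans} for partitions into such sets (Theorem~\ref{thm:trans});
\item prove convergence of the Robin--Robin method on these partitions, with no regularity assumption on the solution, both before and after a space-time finite element discretization (Theorems~\ref{thm:conv} and~\ref{thm:fem}).
\end{enumerate}

The first aim is reached without proving the energy identity. Seen from a suitably moving frame, a Lipschitz domain is locally either growing or shrinking; see Section~\ref{sec:geom}. We show in Section~\ref{sec:defect} that the defect in the energy identity then has a local sign, and that this sign is the same for all weak solutions. The defect is a quadratic form. Requiring it to be nonnegative is therefore a \emph{linear} condition, and this gives both uniqueness and existence; see Section~\ref{sec:weak}. Several of the ingredients are classical. One-sided time averages are standard on monotone domains, their combination with convexity is as in~\cite{AL83}, and local energy defects are familiar from fluid mechanics~\cite{DR00}. The indefinite boundary form goes back to Phillips~\cite{Phi59}; see also~\cite{EGC07}.

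The second and third aims are the subject of Sections~\ref{sec:trans}--\ref{sec:fem}. Here we combine a density theorem with the energy argument of~\cite{PLL90} and with Halpern's anchoring~\cite{Hal67}. For general data, the iteration~\eqref{eq:robin} is shown to converge in the mean over the iterates. Convergence of the whole sequence is shown for the anchored iteration, and for~\eqref{eq:robin} itself when the interface fluxes are square integrable. Errors are measured in the space-time $L^2$ norm of $u$ and $\nabla u$. We only consider bounded sets $Q$, and we do not treat the degenerate weight $s=0$.

Throughout the paper, $c$ and $C$ are positive constants and $\Hm^d$ is the Hausdorff measure in $\R^{1+n}$. Boundary integrals are taken with respect to $\Hm^n$. We omit the measures in integrals and the number of components in function spaces, and we write $\|u\|_Q^2=\int_Q|u|^2+|\nabla u|^2$.

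\section{Evolving domains}\label{sec:geom}

Our only requirement on the evolution is the following.

\begin{assumption}\label{ass:geom}
The set $Q\subset\R^{1+n}$ is open and bounded with $\Hm^n(\partial Q)<\infty$, the set $\Sigma_D\subset\partial Q$ is closed, and $\Sigma=\partial Q\setminus\Sigma_D$. There is a compact set $J\subset\partial Q$ with $\Hm^{n-1}(J)<\infty$ such that every point of $\partial Q\setminus J$ has a neighborhood in which
\begin{enumerate}
\item[(i)] $Q$ coincides with the open epigraph of a Lipschitz function in some direction of $\R^{1+n}$;
\item[(ii)] $\partial Q$ is contained either in $\Sigma$ or in $\Sigma_D$.
\end{enumerate}
\end{assumption}

This holds for every bounded Lipschitz domain, as long as the relative boundary of $\Sigma_D$ has finite $\Hm^{n-1}$ measure. The set $J$ also makes room for edges and cusps at which $Q$ is not Lipschitz, so the interior of any union of cells in a simplicial mesh is admissible. Nothing is assumed about the time slices of $Q$. We write
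\[
\Sigma_\pm=\{z\in\Sigma:\nu_t=\pm1\}\quad\text{and}\quad\Sigma_0=\{z\in\Sigma:\nu_x\neq0\}.
\]

A Lipschitz epigraph in one direction is also a Lipschitz epigraph in all nearby directions. In (i) we can therefore choose a direction of the form $e=(\varepsilon,e_x)$ with $\varepsilon=\pm1$. In the frame moving with velocity $\varepsilon e_x$, the domain then grows if $\varepsilon=1$ and shrinks if $\varepsilon=-1$.

\begin{definition}\label{def:chart}
Let $B\subset\R^{1+n}$ be an open ball, let $2B$ be the concentric ball of twice the radius, and let $\varsigma=\pm1$. We call $B$ a \emph{chart of sign} $\varsigma$ if one of the following holds:
\begin{enumerate}
\item[(a)] $2B\cap\Sigma_D=\emptyset$, and $Q$ coincides in $2B$ with a Lipschitz epigraph in a direction $(\varsigma,e_x)$;
\item[(b)] $2B\cap\Sigma=\emptyset$, and $Q$ coincides in $2B$ with a Lipschitz epigraph in a direction $(-\varsigma,e_x)$;
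\item[(c)] $2B\cap\partial Q=\emptyset$.
\end{enumerate}
\end{definition}

A chart can have both signs, and every point outside $J$ is the center of arbitrarily small charts. A compact set $J\subset\R^{1+n}$ with $\Hm^{n-1}(J)<\infty$ has zero $H^1$-capacity; see~\cite[Section~4.7.2]{EG92}, and use a logarithmic cut-off if $n=1$. Hence, there are $\zeta_\ell\in C_0^\infty(\R^{1+n})$ such that
\begin{equation}\label{eq:cutoff}
0\le\zeta_\ell\le1,\quad\zeta_\ell=1\text{ near }J,\quad\|\zeta_\ell\|_{H^1(\R^{1+n})}\to0,\quad\zeta_\ell\to0\text{ pointwise outside }J.
\end{equation}
Together with a partition of unity, this shows that the divergence theorem holds on $Q$.

\begin{assumption}\label{ass:data}
The data $(\alpha,\beta,s,g)$ have the following properties.
\begin{enumerate}
\item[(i)] The functions $\alpha(z,y,\xi)\in\R^{m\times n}$ and $\beta(z,y,\xi)\in\R^m$ are measurable in $z\in Q$ and uniformly Lipschitz in $(y,\xi)\in\R^m\times\R^{m\times n}$. Moreover, $\alpha(\cdot,0,0)$ and $\beta(\cdot,0,0)$ belong to $L^2(Q)$.
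\item[(ii)] There is a $\mu>0$ such that, for a.e.\ $z$ and all $y,y',\xi,\xi'$,
\[
\bigl(\alpha(z,y,\xi)-\alpha(z,y',\xi')\bigr):(\xi-\xi')+\bigl(\beta(z,y,\xi)-\beta(z,y',\xi')\bigr)\cdot(y-y')\ge\mu\bigl(|\xi-\xi'|^2+|y-y'|^2\bigr).
\]
\item[(iii)] The weight $s$ is measurable on $\Sigma$, with $c\le s\le C$ and $s=1/2$ on $\Sigma_\pm$, and $g\in L^2(\Sigma\setminus\Sigma_+)$.
\end{enumerate}
\end{assumption}

If $\alpha$ is only strongly monotone in $\xi$, then (ii) is obtained by passing to the unknown $e^{-\kappa t}u$ with $\kappa$ large.

\begin{remark}
The equation $\dot u-\nabla\cdot(a\nabla u)+(\nabla\cdot\mathbf w+a_0)u=f_0$ of~\cite{ADEH}, where $\dot u=\partial_tu+\mathbf w\cdot\nabla u$, corresponds to
\[
\alpha=a\nabla u-\tfrac12u\mathbf w\quad\text{and}\quad\beta=\tfrac12\mathbf w\cdot\nabla u+(\tfrac12\nabla\cdot\mathbf w+a_0)u-f_0 .
\]
Property (ii) is then the coercivity assumption of~\cite{ADEH}. On an interface that moves with the material one has $\nu_t+\mathbf w\cdot\nu_x=0$, so $q(u)=a\nabla u\cdot\nu_x$. With $s=s_0|\nu_x|$ and $N=2$, the iteration~\eqref{eq:robin} consists of two interlaced copies of the method studied there.
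\end{remark}

\section{Weak states and the energy defect}\label{sec:defect}

It is convenient to study the balance law $\partial_tu-\nabla\cdot F=f$ first, and to tie $F$ and $f$ to $u$ afterwards. Let $\K$ be the Hilbert space of all tuples
\[
U=(u,E,f,F,\omega,p),\qquad u,E,f,F\in L^2(Q),\quad\omega,p\in L^2(\Sigma),\quad p=0\text{ on }\Sigma_\pm,
\]
where $E$ and $F$ take values in $\R^{m\times n}$ and the other entries in $\R^m$. The entries $\omega$ and $p$ stand for the boundary values of $u$ and $F\nu_x$. On $\K$ we consider the symmetric bilinear form
\[
b(U,U')=\int_Q(f\cdot u'+f'\cdot u-F:E'-F':E)+\int_\Sigma(p\cdot\omega'+p'\cdot\omega-\nu_t\,\omega\cdot\omega').
\]
The symbol $\perp$ will refer to orthogonality with respect to $b$.

\begin{definition}
A \emph{smooth state} is a tuple
\begin{equation}\label{eq:smooth}
(v,\nabla v,\partial_tv-\nabla\cdot G,G,v|_\Sigma,G\nu_x),
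\end{equation}
where $v,G\in C_0^\infty(\R^{1+n})$ and $v$ vanishes near $\Sigma_D$. A \emph{weak state} is an element $U\in\K$ that is $b$-orthogonal to all smooth states, i.e., for all such $v$ and $G$,
\begin{align}
\int_Q(u\cdot(\nabla\cdot G)+E:G)&=\int_\Sigma\omega\cdot G\nu_x,\label{eq:w1}\\
\int_Q(-u\cdot\partial_tv+F:\nabla v)+\int_\Sigma(\nu_t\omega-p)\cdot v&=\int_Qf\cdot v.\label{eq:w2}
\end{align}
\end{definition}

By~\eqref{eq:w1}, a weak state satisfies $E=\nabla u$. If $U$ is a weak state and $\varphi\in C_0^\infty(\R^{1+n})$ is scalar, then
\[
\varphi U=\bigl(\varphi u,\nabla(\varphi u),\varphi f+u\,\partial_t\varphi-F\nabla\varphi,\varphi F,\varphi\omega,\varphi p\bigr)
\]
is also a weak state. For a $C^1$ function $\Phi\colon\R^m\to\R$ with Lipschitz gradient $\Phi'$, we define
\[
D_\Phi(U;\varphi)=\int_Q\Bigl(\Phi(u)\partial_t\varphi+\varphi f\cdot\Phi'(u)-F:\nabla\bigl(\varphi\Phi'(u)\bigr)\Bigr)+\int_\Sigma\varphi\bigl(p\cdot\Phi'(\omega)-\nu_t\Phi(\omega)\bigr).
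\]
The \emph{energy defect} $D$ is $D_\Phi$ with $\Phi(y)=|y|^2/2$. It is the energy that is supplied but accounted for neither by the flux term nor by the boundary. By the divergence theorem, smooth states are weak states with zero defect. The product rule gives
\begin{equation}\label{eq:module}
2D(U;\varphi)=b(U,\varphi U),\qquad D(\varphi U;\psi)=D(U;\varphi^2\psi),\qquad 2D(U;1)=b(U,U),
\end{equation}
where $1$ is any test function that equals one near $\overline Q$.

We also need the truncated energies
\[
\Phi_R(y)=\tfrac12|y|^2-\tfrac12(|y|-R)_+^2,\qquad R\ge0,
\]
and we write $D_R=D_{\Phi_R}$. The gradient $\Phi_R'$ is the projection onto the ball of radius $R$. Dominated convergence therefore yields $D_R(U;\varphi)\to D(U;\varphi)$ as $R\to\infty$.

\begin{lemma}\label{lem:chain}
If Assumption~\ref{ass:geom} holds, $U$ is a weak state, and $\Psi\colon\R^m\to\R$ is Lipschitz with $\Psi(0)=0$, then
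\[
\int_Q\nabla\bigl(\varphi\Psi(u)\bigr)=\int_\Sigma\varphi\Psi(\omega)\nu_x\quad\text{for all }\varphi\in C_0^\infty(\R^{1+n}).
\]
\end{lemma}
\begin{proof}
Extend $\omega$ by zero to $\Sigma_D$, and consider the lines $L$ parallel to the $x_j$-axis. By the area formula, a.e.\ such line avoids $J$ and meets $\partial Q$ in finitely many points, at which $\nu$ exists and $\nu_{x_j}\ne0$. Moreover,
\[
\int_{\partial Q}\phi\,\nu_{x_j}=\int\sum_{z\in L\cap\partial Q}\phi(z)\operatorname{sgn}\nu_{x_j}(z)\,\mathrm dL
\]
for integrable $\phi$. For a.e.\ $L$, the set $L\cap Q$ thus consists of finitely many intervals, and $u$ belongs to $H^1$ on each of them. Apply~\eqref{eq:w1} to products of a function of $x_j$, taken from a countable dense set, and a function of the remaining variables. This shows that, for a.e.\ $L$, the values of $u$ at the endpoints of the intervals are given by $\omega$. The endpoint values of $\Psi(u)$ are then $\Psi(\omega)$. The claim follows by applying the fundamental theorem of calculus on each interval and integrating over $L$.
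\end{proof}

The next lemma is the key to the whole paper.

\begin{lemma}\label{lem:sign}
Suppose that Assumption~\ref{ass:geom} holds. If $U$ is a weak state and $\varphi\ge0$ is supported in a chart of sign $\varsigma$, then
\[
0\le\varsigma D_R(U;\varphi)\le\varsigma D(U;\varphi)\quad\text{for all }R\ge0.
\]
\end{lemma}
\begin{proof}
As $\Phi_0=0$ and $D_R\to D$, it suffices to prove that $\varsigma D_\Phi(U;\varphi)\ge0$ for $\Phi=\Phi_{R'}-\Phi_R$ with $0\le R<R'$. This function is radial, and its profile has second derivative $\mathbf 1_{(R,R')}$. Hence, $\Phi$ is convex, $\Phi'$ is bounded and Lipschitz, and $\Phi^*(y)=y\cdot\Phi'(y)-\Phi(y)$ is Lipschitz. By convexity,
\begin{equation}\label{eq:young}
y\cdot\Phi'(y')\le\Phi(y)+\Phi^*(y')\quad\text{for all }y,y'\in\R^m,
\end{equation}
with equality if $y=y'$.

We start with case (a) of Definition~\ref{def:chart}. Let $e=(\varsigma,e_x)$ be the direction of the epigraph, so that $e\cdot\nu<0$. All functions below are supported in $2B$ when $h>0$ is small, and we may therefore replace $Q$ by the epigraph. Set
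\[
w=\varphi\Phi'(u),\qquad w_h(z)=\frac1h\int_0^hw(z+re)\,\mathrm dr,
\]
and define $\varphi_h$ in the same way. Then $w_h\to w$ and $\nabla w_h\to\nabla w$ in $L^2(Q)$. Furthermore,
\[
\partial_ew_h=\bigl(w(\cdot+he)-w\bigr)/h\quad\text{and}\quad\varsigma\partial_tw_h=\partial_ew_h-(e_x\cdot\nabla)w_h .
\]
Thus, $w_h\in H^1(Q)$, and its trace is given by the same average. By density, $w_h$ is an admissible test function in~\eqref{eq:w2}, which yields
\begin{equation}\label{eq:tested}
\varsigma\int_Q(f\cdot w_h-F:\nabla w_h)=-\int_Qu\cdot\partial_ew_h+\int_Qu\cdot(e_x\cdot\nabla)w_h+\varsigma\int_\Sigma(\nu_t\omega-p)\cdot w_h .
\end{equation}
Applying~\eqref{eq:young} with $y=u(z)$ and $y'=u(z+he)$ gives
\[
-\int_Qu\cdot\partial_ew_h\ge-\int_Q\Phi(u)\partial_e\varphi_h+\frac1h\int_{Q\setminus(Q+he)}\varphi\Phi^*(u).
\]
Parametrize the layer $Q\setminus(Q+he)$ by $z+re$, with $z\in\Sigma$ and $0<r\le h$. Applying~\eqref{eq:young} with $y=\omega(z)$ and $y'=u(z+re)$ then gives
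\[
\frac1h\int_{Q\setminus(Q+he)}\varphi\Phi^*(u)\ge\int_\Sigma|e\cdot\nu|\bigl(\omega\cdot w_h-\varphi_h\Phi(\omega)\bigr).
\]
Insert these bounds into~\eqref{eq:tested}. Since $|e\cdot\nu|=-\varsigma\nu_t-e_x\cdot\nu_x$, the terms containing $\nu_t\,\omega\cdot w_h$ cancel, and we obtain
\begin{equation}\label{eq:prelimit}
\begin{aligned}
\varsigma\int_Q(f\cdot w_h-F:\nabla w_h)&\ge-\int_Q\Phi(u)\partial_e\varphi_h+\int_Qu\cdot(e_x\cdot\nabla)w_h\\
&\quad+\int_\Sigma(e\cdot\nu)\varphi_h\Phi(\omega)-\int_{\Sigma_0}\bigl((e_x\cdot\nu_x)\omega+\varsigma p\bigr)\cdot w_h .
\end{aligned}
\end{equation}
Note that the trace of $w_h$ now only enters on $\Sigma_0$.

The traces of $w_h$ are uniformly bounded. For smooth $\psi$, Lemma~\ref{lem:chain} implies that
\[
\int_\Sigma\psi\,w_h\otimes\nu_x=\int_Q\nabla(\psi w_h)\to\int_Q\nabla(\psi w)=\int_\Sigma\psi\varphi\,\Phi'(\omega)\otimes\nu_x .
\]
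Hence, $w_h$ converges weakly to $\varphi\Phi'(\omega)$ in $L^2(\Sigma_0)$. Next, the product rule gives $u\cdot\partial_{x_j}w=\partial_{x_j}(\varphi\Phi^*(u))+\Phi(u)\partial_{x_j}\varphi$. By Lemma~\ref{lem:chain}, we then have
\[
\int_Qu\cdot(e_x\cdot\nabla)w=\int_Q\Phi(u)\,e_x\cdot\nabla\varphi+\int_\Sigma(e_x\cdot\nu_x)\varphi\Phi^*(\omega).
\]
Letting $h\to0$ in~\eqref{eq:prelimit} and using $\omega\cdot\Phi'(\omega)=\Phi(\omega)+\Phi^*(\omega)$ yields
\[
\varsigma\int_Q(f\cdot w-F:\nabla w)\ge-\varsigma\int_Q\Phi(u)\partial_t\varphi+\varsigma\int_\Sigma\varphi\bigl(\nu_t\Phi(\omega)-p\cdot\Phi'(\omega)\bigr),
\]
which is the inequality $\varsigma D_\Phi(U;\varphi)\ge0$.

In case (b), extend $u$, $f$, and $F$ by zero. By~\eqref{eq:w1}, the extension satisfies $\nabla u\in L^2(2B)$. Let $e=(\varsigma,-e_x)$ be the direction opposite to that of the epigraph. Then $w_h$ belongs to $H^1(\R^{1+n})$ and vanishes outside the epigraph, so it is an $H^1$-limit of functions in $C_0^\infty(Q)$ and is admissible in~\eqref{eq:w2}. The above calculation can now be repeated with all volume integrals taken over $\R^{1+n}$, and there is neither a layer nor a boundary term. In case (c), the same calculation applies with $e=(\varsigma,0)$.
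\end{proof}

The exceptional set does not contribute to the defect.

\begin{lemma}\label{lem:remove}
Suppose that Assumption~\ref{ass:geom} holds. Let $U$ be a weak state, let $\varsigma=\pm1$, and let $J'$ be compact with $\Hm^{n-1}(J')<\infty$. Assume that every point outside $J'$ lies in a chart that has sign $\varsigma$ or on which $D(U;\cdot)$ vanishes. Then $\varsigma D(U;\varphi)\ge0$ for all $\varphi\ge0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sign}, the functional $\varsigma D_R(U;\cdot)$ is nonnegative on charts of sign $\varsigma$, and it vanishes on every chart on which $D(U;\cdot)$ does. Let $\zeta_\ell$ be the cut-offs~\eqref{eq:cutoff} for $J'$. A partition of unity gives $\varsigma D_R(U;\varphi(1-\zeta_\ell))\ge0$.

The derivatives of $\varphi\zeta_\ell$ tend to zero in $L^2$. In $D_R(U;\varphi\zeta_\ell)$ they are multiplied by $\Phi_R(u)$ and $F^{\mathrm T}\Phi_R'(u)$, which belong to $L^2(Q)$ since $\Phi_R'$ is bounded. The remaining terms tend to zero by dominated convergence. Hence, $\varsigma D_R(U;\varphi)\ge0$, and we let $R\to\infty$.
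\end{proof}

\section{Weak formulation and existence of solutions}\label{sec:weak}

For $U\in\K$ we define the incoming and outgoing Robin data by
\[
g^\inn(U)=\frac{s\omega+(p-\frac12\nu_t\omega)}{\sqrt{2s}}\quad\text{and}\quad g^\out(U)=\frac{s\omega-(p-\frac12\nu_t\omega)}{\sqrt{2s}}.
\]
On $\Sigma_0$ this is an invertible change of the variables $(\omega,p)$. On $\Sigma_+$ we have $(g^\inn,g^\out)=(0,\omega)$, and on $\Sigma_-$ we have $(g^\inn,g^\out)=(\omega,0)$. We therefore regard $g^\inn$ and $g^\out$ as elements of $L^2(\Sigma\setminus\Sigma_+)$ and $L^2(\Sigma\setminus\Sigma_-)$, respectively. With $P=(u,E)$ and $Y=(f,-F)$, set
\[
U^\inn=\Bigl(\frac{P+Y}{\sqrt2},\,g^\inn(U)\Bigr)\quad\text{and}\quad U^\out=\Bigl(\frac{P-Y}{\sqrt2},\,g^\out(U)\Bigr).
\]
The map $U\mapsto(U^\inn,U^\out)$ is an isomorphism from $\K$ onto a product $H^\inn\times H^\out$ of $L^2$ spaces, and
\begin{equation}\label{eq:krein}
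b(U,V)=(U^\inn,V^\inn)-(U^\out,V^\out).
\end{equation}
In particular, $\mathcal M^{\perp\perp}$ is the closure of $\mathcal M$ for every subspace $\mathcal M\subset\K$.

\begin{definition}\label{def:sol}
Let $\D^\pm$ be the set of weak states with $\pm D(U;\varphi)\ge0$ for all $\varphi\ge0$. A \emph{solution} to~\eqref{eq:strong} is an element $U\in\D^+$ such that
\begin{equation}\label{eq:weak}
F=\alpha(\cdot,u,\nabla u),\qquad f=-\beta(\cdot,u,\nabla u),\qquad g^\inn(U)=g.
\end{equation}
\end{definition}

Thus, a solution is a weak solution in the usual sense that does not create energy anywhere in $\overline Q$.

\begin{lemma}\label{lem:linear}
If Assumption~\ref{ass:geom} holds, then $\D^+$ and $\D^-$ are linear spaces.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:sign} and~\ref{lem:remove}, a weak state $U$ belongs to $\D^+$ if and only if $D(U;\varphi)=0$ for every $\varphi\ge0$ that is supported in a negative chart. For each such $\varphi$, the map $U\mapsto D(U;\varphi)$ is a negative semidefinite quadratic form on the space of weak states. The zero set of a semidefinite quadratic form is a linear space, and hence so is $\D^+$. The proof for $\D^-$ is the same with the signs reversed.
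\end{proof}

\begin{lemma}\label{lem:graph}
If Assumptions~\ref{ass:geom} and~\ref{ass:data} hold, then $\D^+=(\D^-)^\perp$. Moreover, $\D^+$ is the graph of a linear map $U^\inn\mapsto U^\out$ that is defined on all of $H^\inn$ and has norm at most one.
\end{lemma}
\begin{proof}
Let $U\in(\D^-)^\perp$. The smooth states belong to $\D^-$, so $U$ is a weak state. If $\varphi\ge0$ is supported in a negative chart, then $\varphi U\in\D^-$ by~\eqref{eq:module} and Lemma~\ref{lem:sign}. Hence, $2D(U;\varphi)=b(U,\varphi U)=0$, and Lemma~\ref{lem:remove} gives $U\in\D^+$.

By~\eqref{eq:module} and~\eqref{eq:krein}, we have $\|V^\inn\|\le\|V^\out\|$ for all $V$ in the linear space $\D^-$. For given $X\in H^\inn$, the functional $V^\out\mapsto(X,V^\inn)$ is therefore well defined and bounded on a subspace of $H^\out$. By the Riesz theorem it is represented by some $X'\in H^\out$. The element with $(U^\inn,U^\out)=(X,X')$ then belongs to $(\D^-)^\perp$.

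Finally, $\|U^\out\|\le\|U^\inn\|$ on the linear space $\D^+$, so an element of $\D^+$ is determined by its incoming part. Since every incoming part is already attained in the subspace $(\D^-)^\perp$, the two spaces coincide.
\end{proof}

For a weak state $U'$, we denote the residual of the equation by
\[
r(U')=\bigl(f'+\beta(\cdot,u',\nabla u'),\ \alpha(\cdot,u',\nabla u')-F'\bigr)\in L^2(Q).
\]

\begin{theorem}\label{thm:wp}
If Assumptions~\ref{ass:geom} and~\ref{ass:data} hold, then~\eqref{eq:strong} has a unique solution $U$. For every $U'\in\D^+$ one has the bound
\begin{equation}\label{eq:stab}
\|g^\out(U)-g^\out(U')\|^2+\mu\|u-u'\|_Q^2\le\|g-g^\inn(U')\|^2+\mu^{-1}\|r(U')\|^2 .
\end{equation}
\end{theorem}
\begin{proof}
The operator $A(P)=(\beta(\cdot,P),\alpha(\cdot,P))$ is Lipschitz and strongly monotone on $L^2(Q)$. Hence, $I+A$ is bijective. The operator $\mathcal C=(I-A)(I+A)^{-1}$ is a strict contraction, because
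\[
\|(I-A)P-(I-A)P'\|^2\le\|(I+A)P-(I+A)P'\|^2-4\mu\|P-P'\|^2 .
\]
The first two equations in~\eqref{eq:weak} state that $Y=-A(P)$, which is equivalent to $P+Y=\mathcal C(P-Y)$. By Lemma~\ref{lem:graph}, the elements of $\D^+$ with $g^\inn(U)=g$ are parametrized by $P+Y\in L^2(Q)$, and $P-Y$ is a nonexpansive function of this parameter. Existence and uniqueness now follow from the Banach fixed point theorem.

By Lemma~\ref{lem:linear}, we have $U-U'\in\D^+$. Thus,
\[
0\le b(U-U',U-U')=2(Y-Y',P-P')+\|g-g^\inn(U')\|^2-\|g^\out(U)-g^\out(U')\|^2 .
\]
Since $Y-Y'=-(AP-AP')-r(U')$, the first term on the right is at most
\[
-2\mu\|u-u'\|_Q^2+2\|r(U')\|\,\|u-u'\|_Q\le-\mu\|u-u'\|_Q^2+\mu^{-1}\|r(U')\|^2 .\qedhere
\]
\end{proof}

The constants in~\eqref{eq:stab} do not depend on the geometry. The energy inequality cannot be dropped from the theorem in general. If, for example, $\Sigma_D$ contains the bottom of a cylinder, then~\eqref{eq:w1} and~\eqref{eq:w2} impose no initial condition at all. For piecewise regular boundaries, however, the inequality holds automatically.

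\begin{corollary}\label{cor:regular}
Suppose that Assumptions~\ref{ass:geom} and~\ref{ass:data} hold, and that $J$ can be chosen such that near each point of $\partial Q\setminus J$ either
\begin{enumerate}
\item[(i)] $Q$ is a Lipschitz epigraph in a spatial direction, or
\item[(ii)] $\partial Q$ is contained in $\Sigma$ and in a hyperplane $\{t=t_0\}$.
\end{enumerate}
Then all weak states have zero defect, and the smooth states are dense among them. In particular, exactly one weak state satisfies~\eqref{eq:weak}.
\end{corollary}
\begin{proof}
In case (i), the directions $(1,e_x)$ and $(-1,e_x)$ are both admissible if $e_x$ is a large multiple of the given direction. The chart then has both signs, and the defect vanishes on it by Lemma~\ref{lem:sign}.

In case (ii), let $\psi$ be supported in a small chart. On one side of $t_0$, the function $\psi u$ belongs to $L^2(H^1)\cap H^1(H^{-1})$ by~\eqref{eq:w2}. It is therefore continuous in time with values in $L^2(\R^n)$ and satisfies the standard energy identity~\cite{LM72}. By~\eqref{eq:w2}, its value at $t_0$ is $\psi\omega$. The defect thus vanishes on this chart as well.

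Lemma~\ref{lem:remove}, applied with both signs, shows that $\D^+=\D^-$ is the space of all weak states. If $\mathcal S$ denotes the space of smooth states, then Lemma~\ref{lem:graph} gives $\D^+=(\D^-)^\perp=\mathcal S^{\perp\perp}=\overline{\mathcal S}$.
\end{proof}

The corollary covers polyhedral sets whose Dirichlet faces are not horizontal. It also covers smooth space-time boundaries with finitely many horizontal tangent planes, whether these points are degenerate or not. We do not know if the defect vanishes for every Lipschitz Robin boundary on which $\nu_x\neq0$ almost everywhere.

\section{Transmission problems on evolving domains}\label{sec:trans}

We now partition $Q$. Let $\Gamma_i=\partial Q_i\cap Q$ and $\Gamma=\bigcup_i\Gamma_i$.

\begin{assumption}\label{ass:part}
The open sets $Q_1,\dots,Q_N\subset Q$ are disjoint and $\overline Q=\bigcup_i\overline{Q_i}$. Each $Q_i$ satisfies Assumption~\ref{ass:geom} with the Dirichlet part $\Sigma_D\cap\partial Q_i$, and $\Hm^{n-1}(\overline\Gamma\cap\partial Q)<\infty$. The weight $s$ is extended to a measurable function on $\Gamma$, with $c\le s\le C$ and with $s=1/2$ where $\nu_x=0$.
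\end{assumption}

The interfaces need not be related to any velocity field, and any number of subdomains may meet at a point. Each $Q_i$ has a tangent half-space at a.e.\ point of its boundary. It follows that a.e.\ point of $\Gamma$ belongs to exactly two of the sets $\partial Q_i$, with opposite normals, and that a.e.\ point of $\partial Q$ belongs to exactly one.

The results of Section~\ref{sec:weak} apply to each $Q_i$, and we denote the corresponding spaces by $\D_i^+$. A tuple $(U_i)\in\prod_i\D_i^+$ is said to \emph{match} if
\begin{equation}\label{eq:match}
\omega_i=\omega_j\quad\text{and}\quad p_i+p_j=0\quad\text{on }\Gamma_{ij},\ i\neq j .
\end{equation}
Taking sums and differences shows that this is equivalent to
\begin{equation}\label{eq:match2}
g^\inn(U_i)=g^\out(U_j)\quad\text{on }\Gamma_{ij},\ i\neq j .
\end{equation}
Gluing the components of a matching tuple gives an element of $\K$, and we denote the linear space of these glued elements by $\G$. A \emph{solution to the transmission problem}~\eqref{eq:trans} is a matching tuple whose glued element satisfies~\eqref{eq:weak}. For $U'\in\G$, we measure the failure of~\eqref{eq:weak} by
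\[
\rho(U')^2=\|g-g^\inn(U')\|^2_{L^2(\Sigma\setminus\Sigma_+)}+\mu^{-1}\|r(U')\|^2_{L^2(Q)} .
\]

The interface fluxes of a matching tuple are square integrable, which need not be true of the exact solution. The two problems can therefore only be equivalent up to closure, and the next theorem shows that they are.

\begin{theorem}\label{lem:dense}\label{thm:trans}
If Assumptions~\ref{ass:geom}, \ref{ass:data}, and~\ref{ass:part} hold, then $\G$ is a dense subspace of $\D^+$. Consequently, the solution $U$ to~\eqref{eq:strong} satisfies
\begin{equation}\label{eq:equiv}
\mu\|u-u'\|_Q^2\le\rho(U')^2\quad\text{for all }U'\in\G,\qquad\text{and}\qquad\inf_{U'\in\G}\rho(U')=0 .
\end{equation}
In particular, every solution to the transmission problem glues together to $U$.
\end{theorem}
\begin{proof}
Consider a matching tuple, and sum the identities~\eqref{eq:w1}, the identities~\eqref{eq:w2}, and the defects over the subdomains. The integrals over $\Gamma$ cancel by~\eqref{eq:match}, since the normals are opposite. The glued element is thus a weak state whose defect is $\sum_iD(U_i;\cdot)\ge0$. Hence, $\G\subset\D^+$.

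Next, let $V\in\G^\perp$. The smooth states belong to $\G$, so $V$ is a weak state. Set $J'=J\cup(\overline\Gamma\cap\partial Q)$. Every point outside $\partial Q$ lies in a negative chart. A point of $\partial Q\setminus J'$ has small neighborhoods whose intersections with $Q$ are connected and avoid $\Gamma$. It therefore lies in a chart $B$ such that $2B\cap\overline\Gamma=\emptyset$ and $2B\cap Q$ is contained in a single subdomain $Q_i$.

Suppose that this chart is positive, and let $\varphi$ be supported in it. Then $\varphi V\in\D^+$ by~\eqref{eq:module} and Lemma~\ref{lem:sign}. As $\varphi V$ vanishes near $\overline\Gamma$, it is glued from one element of $\D_i^+$ and zeros, all with zero boundary values on $\Gamma$. Hence, $\varphi V\in\G$ and $2D(V;\varphi)=b(V,\varphi V)=0$.

Every point outside $J'$ thus lies in a chart that is negative or on which $D(V;\cdot)$ vanishes. Lemma~\ref{lem:remove} gives $V\in\D^-$. We have shown that $\G^\perp\subset\D^-$, and Lemma~\ref{lem:graph} yields
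\[
\overline\G=\G^{\perp\perp}\supset(\D^-)^\perp=\D^+ .
\]
The bound in~\eqref{eq:equiv} is a special case of~\eqref{eq:stab}. The infimum is zero because $\rho$ is continuous on the weak states and vanishes at $U$.
\end{proof}

If the subdomains satisfy the hypothesis of Corollary~\ref{cor:regular}, then the transmission problem has a solution precisely when the traces and fluxes of $U$ on $\Gamma$ are square integrable. This corresponds to the regularity assumption made in~\cite{ADEH}.

\section{Robin-to-Robin operators and convergence of the Robin--Robin scheme}\label{sec:RR}

Let $\Gamma_{i,\pm}$ be the part of $\Gamma_i$ where the normal of $Q_i$ has $\nu_t=\pm1$. The interface data belong to the Hilbert space
\[
\Lambda=\prod_{i=1}^NL^2(\Gamma_i\setminus\Gamma_{i,+}).
\]
For $\lambda\in\Lambda$, Theorem~\ref{thm:wp} provides a unique solution $U_i(\lambda)$ on $Q_i$ with the incoming data $\lambda_i$ on $\Gamma_i$ and $g$ on $\Sigma\cap\partial Q_i$. We define the Robin-to-Robin operator $T\colon\Lambda\to\Lambda$ by
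\[
(T\lambda)_i=g^\out\bigl(U_j(\lambda)\bigr)\quad\text{on }\Gamma_{ij}\setminus\Gamma_{i,+}.
\]
As $\Gamma_{i,+}$ and $\Gamma_{j,-}$ coincide on $\Gamma_{ij}$, the norm of $T\lambda$ equals that of the outgoing interface data. The Robin--Robin method~\eqref{eq:robin} is the iteration
\begin{equation}\label{eq:rr}
\lambda^{k+1}=T\lambda^k .
\end{equation}
We also consider its anchored version
\begin{equation}\label{eq:anchor}
\lambda^{k+1}=\frac1{k+2}\lambda^0+\frac{k+1}{k+2}T\lambda^k,
\end{equation}
which uses the same subdomain solvers and the same communication. Both iterations are well defined for every $\lambda^0\in\Lambda$.

Let $u(\lambda)$ be the function that equals $u_i(\lambda)$ on $Q_i$, and write $u^k=u(\lambda^k)$. Errors are measured in the broken norm $\|v\|_*^2=\sum_i\|v\|_{Q_i}^2$. For $U'\in\G$, let $\lambda(U')\in\Lambda$ be the incoming interface data of its matching tuple.

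\begin{lemma}\label{lem:T}
If Assumptions~\ref{ass:geom}, \ref{ass:data}, and~\ref{ass:part} hold, then $T$ is nonexpansive and
\begin{equation}\label{eq:T}
\|T\lambda-\lambda(U')\|^2+\mu\|u(\lambda)-u'\|_*^2\le\|\lambda-\lambda(U')\|^2+\rho(U')^2
\end{equation}
for all $\lambda\in\Lambda$ and $U'\in\G$.
\end{lemma}
\begin{proof}
Apply~\eqref{eq:stab} on each $Q_i$, sum over $i$, and discard the outgoing data on $\Sigma$. Comparing $U_i(\lambda)$ with $U_i(\lambda')$ shows that $T$ is nonexpansive. Comparing $U_i(\lambda)$ with $U_i'$ and using~\eqref{eq:match2} gives~\eqref{eq:T}.
\end{proof}

The operator $T$ need not have a fixed point, but~\eqref{eq:T} is an adequate substitute. The inequality~\eqref{eq:potential} below is known from the analysis of Halpern's iteration~\cite{Dia20,Lie21}, and we include its short proof.

\begin{lemma}\label{lem:iter}
Let $T$ be a nonexpansive map on a Hilbert space $\Lambda$. Suppose that $\lambda'\in\Lambda$, $\rho\ge0$, and $\mathcal E\colon\Lambda\to[0,\infty)$ satisfy
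\[
\|T\lambda-\lambda'\|^2+\mathcal E(\lambda)\le\|\lambda-\lambda'\|^2+\rho^2\quad\text{for all }\lambda\in\Lambda .
\]
Then the iterates of~\eqref{eq:rr} and~\eqref{eq:anchor} satisfy, respectively,
\[
\frac1M\sum_{k=0}^{M-1}\mathcal E(\lambda^k)\le\rho^2+\frac{\|\lambda^0-\lambda'\|^2}M\qquad\text{and}\qquad\mathcal E(\lambda^k)\le\rho^2+\frac{\|\lambda^0-\lambda'\|^2}{k+1}.
\]
\end{lemma}
\begin{proof}
The first bound follows by summing the hypothesis over $k$. For the second, set $r^k=\lambda^k-T\lambda^k$ and $d^k=\lambda^k-\lambda^0$. By~\eqref{eq:anchor},
\[
d^{k+1}-d^k=-\frac1{k+1}d^{k+1}-r^k=-\frac1{k+2}d^k-\frac{k+1}{k+2}r^k .
\]
As $T$ is nonexpansive, we have $\|r^{k+1}-r^k\|^2\le2(r^{k+1}-r^k,d^{k+1}-d^k)$. Use the first expression for $d^{k+1}-d^k$ in the product with $r^{k+1}$ and the second in the product with $r^k$. After multiplication by $(k+1)(k+2)$, this gives $(k+2)W_{k+1}\le(k+1)W_k$, where $W_k=k\|r^k\|^2+2(r^k,d^k)$. Since $W_0=0$, we obtain
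\begin{equation}\label{eq:potential}
k\|r^k\|^2+2(r^k,\lambda^k-\lambda^0)\le0 .
\end{equation}
The hypothesis with $\lambda=\lambda^k$ reads $\|r^k\|^2-2(r^k,\lambda^k-\lambda')+\mathcal E(\lambda^k)\le\rho^2$. Adding~\eqref{eq:potential} yields
\[
\mathcal E(\lambda^k)\le\rho^2+2(r^k,\lambda^0-\lambda')-(k+1)\|r^k\|^2\le\rho^2+\frac{\|\lambda^0-\lambda'\|^2}{k+1}.\qedhere
\]
\end{proof}

The speed of convergence is governed by how well the solution can be approximated by matching tuples. We quantify this by
\[
K(\tau)=\inf_{U'\in\G}\bigl(\rho(U')^2+\tau\|\lambda^0-\lambda(U')\|^2\bigr),\qquad\tau>0 .
\]

\begin{theorem}\label{thm:conv}
Suppose that Assumptions~\ref{ass:geom}, \ref{ass:data}, and~\ref{ass:part} hold. Let $U$ be the solution to~\eqref{eq:strong}, and let $\lambda^0\in\Lambda$ be arbitrary.
\begin{enumerate}
\item[(i)] The Robin--Robin iterates~\eqref{eq:rr} satisfy
\[
\frac1M\sum_{k=0}^{M-1}\|u^k-u\|_*^2\le\frac4\mu K\Bigl(\frac1M\Bigr)\to0\quad\text{as }M\to\infty .
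\]
\item[(ii)] The anchored iterates~\eqref{eq:anchor} satisfy
\[
\|u^k-u\|_*^2\le\frac4\mu K\Bigl(\frac1{k+1}\Bigr)\to0\quad\text{as }k\to\infty .
\]
\item[(iii)] If the transmission problem has a solution, then $\sum_k\|u^k-u\|_*^2<\infty$ for~\eqref{eq:rr}, and $\|u^k-u\|_*\le C(k+1)^{-1/2}$ for~\eqref{eq:anchor}.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $U'\in\G$. By Lemma~\ref{lem:T}, we can apply Lemma~\ref{lem:iter} with $\mathcal E(\lambda)=\mu\|u(\lambda)-u'\|_*^2$. By~\eqref{eq:equiv},
\[
\mu\|u^k-u\|_*^2\le2\mathcal E(\lambda^k)+2\rho(U')^2 .
\]
Taking the infimum over $U'$ gives the bounds in (i) and (ii). For every fixed $U'$ we have $\limsup_{\tau\to0}K(\tau)\le\rho(U')^2$. Hence, $K(\tau)\to0$ by Theorem~\ref{thm:trans}. In case (iii) there is a $U'\in\G$ with $\rho(U')=0$, so $K(\tau)\le C\tau$, and the claims follow from (i) and (ii).
\end{proof}

\section{Space-time finite elements}\label{sec:fem}

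It was anticipated in~\cite{ADEH} that the convergence theory should carry over to space-time finite elements. We finally prove this for any fixed partition of an unstructured mesh.

\begin{assumption}\label{ass:mesh}
The sets $Q$ and $Q_i$ are interiors of unions of closed cells in a conforming simplicial mesh in $\R^{1+n}$, and $\Sigma_D$ is a union of closed boundary faces on which $\nu_x\neq0$. The space $X_h$ consists of the continuous piecewise polynomials of a fixed positive degree that vanish on $\Sigma_D$, on shape regular refinements of this mesh with mesh size $h\to0$.
\end{assumption}

The geometric conditions in Assumptions~\ref{ass:geom} and~\ref{ass:part} and in Corollary~\ref{cor:regular} then hold, with exceptional sets contained in the $(n-1)$-skeleton of the mesh.

Let $\Sigma_i$ be the Robin part of $\partial Q_i$. Given $\lambda\in\Lambda$, let $g_i$ be equal to $\lambda_i$ on $\Gamma_i$ and to $g$ on $\Sigma\cap\partial Q_i$, extended by zero where $\nu_t=1$. The discrete subproblem is to find $u_{i,h}\in X_h|_{Q_i}$ such that
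\begin{equation}\label{eq:fem}
\int_{Q_i}\bigl(\partial_tu_{i,h}\cdot w+\alpha(\cdot,u_{i,h},\nabla u_{i,h}):\nabla w+\beta(\cdot,u_{i,h},\nabla u_{i,h})\cdot w\bigr)+\int_{\Sigma_i}(s-\tfrac12\nu_t)u_{i,h}\cdot w=\int_{\Sigma_i}\sqrt{2s}\,g_i\cdot w
\end{equation}
for all $w\in X_h|_{Q_i}$. The identity
\begin{equation}\label{eq:femid}
\int_{Q_i}\partial_tw\cdot w+\int_{\Sigma_i}(s-\tfrac12\nu_t)|w|^2=\int_{\Sigma_i}s|w|^2
\end{equation}
shows that~\eqref{eq:fem} is a strongly monotone problem in finite dimensions, so it has a unique solution. We define $T_h$ as $T$, using $\sqrt{2s}\,u_{i,h}-g_i$ on $\Gamma_i\setminus\Gamma_{i,-}$ as the outgoing data. Let $u_h^k$ denote the approximations generated by~\eqref{eq:rr} or~\eqref{eq:anchor} with $T$ replaced by $T_h$.

\begin{theorem}\label{thm:fem}
Suppose that Assumptions~\ref{ass:data}, \ref{ass:part}, and~\ref{ass:mesh} hold, and fix $\lambda^0\in\Lambda$. Then the anchored iterates satisfy
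\[
\|u_h^k-u\|_*\to0\quad\text{as }h\to0\text{ and }k\to\infty,
\]
with no relation required between $h$ and $k$. For the Robin--Robin iterates, the same is true of $M^{-1}\sum_{k<M}\|u_h^k-u\|_*^2$ as $h\to0$ and $M\to\infty$.
\end{theorem}
\begin{proof}
Let $U'$ be a smooth state given by $(v,G)$, and let $v_h\in X_h$ be the nodal interpolant of $v$. Define $U_h'$ by~\eqref{eq:smooth} with $v$ replaced by $v_h$. Integration by parts on each cell shows that $U_h'\in\G$. As $v_h\to v$ in $W^{1,\infty}$, we have $\rho(U_h')\to\rho(U')$ and $\lambda(U_h')\to\lambda(U')$.

Let $g_i'$ be the incoming data of $U_h'$ on $\Sigma_i$. Its outgoing data are $\sqrt{2s}\,v_h-g_i'$. Integrating by parts shows that $v_h$ satisfies~\eqref{eq:fem} with $g_i$ replaced by $g_i'$ and with the term $\int_{Q_i}r(U_h')\cdot(w,\nabla w)$ added to the right-hand side. Subtract the two equations, and test with $w=u_{i,h}-v_h$. With $\delta=g_i-g_i'$, the identity~\eqref{eq:femid} gives
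\[
\int_{\Sigma_i}s|w|^2+\mu\|w\|_{Q_i}^2\le\int_{\Sigma_i}\sqrt{2s}\,\delta\cdot w+\|r(U_h')\|_{L^2(Q_i)}\|w\|_{Q_i}.
\]
It follows that
\[
\|\sqrt{2s}\,w-\delta\|^2_{L^2(\Sigma_i)}+\mu\|w\|_{Q_i}^2\le\|\delta\|_{L^2(\Sigma_i)}^2+\mu^{-1}\|r(U_h')\|^2_{L^2(Q_i)} .
\]
Summing over $i$ yields~\eqref{eq:T} for $T_h$ and $U_h'$. The same calculation for two discrete solutions shows that $T_h$ is nonexpansive. By Lemma~\ref{lem:iter} and~\eqref{eq:equiv}, the anchored iterates therefore satisfy
\[
\|u_h^k-u\|_*^2\le\frac4\mu\Bigl(\rho(U_h')^2+\frac{\|\lambda^0-\lambda(U_h')\|^2}{k+1}\Bigr).
\]
The right-hand side tends to $4\rho(U')^2/\mu$ as $h\to0$ and $k\to\infty$. The smooth states are dense in $\D^+$ by Corollary~\ref{cor:regular}, so this limit can be made arbitrarily small. The statement for~\eqref{eq:rr} follows in the same way from the first bound in Lemma~\ref{lem:iter}.
\end{proof}

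\end{document}
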